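\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bC{\mathbb C}
\def\kt{\mathfrak t}\def\ka{\mathfrak a}
\def\mL{\mathcal L}\def\mS{\mathcal S}\def\mV{\mathcal V}\def\mB{\mathcal B}
\def\bfn{\mathbf n}\def\bfone{\mathbf 1}\def\del{\partial}

\begin{document}

\title{Existence and non existence of toric GK geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
GK geometries are built from transverse K\"ahler metrics solving a sixth order equation. In dimensions $7$ and $9$ they describe supersymmetric $AdS_3$ and $AdS_2$ solutions of supergravity. On a bundle over a Riemann surface with toric fibre, a GK geometry must solve the finite dimensional extremal problem of Gauntlett, Martelli and Sparks. We show that, in contrast with the toric Sasaki--Einstein case, solving this problem is not sufficient. We find a new obstruction, given by convex functions on the moment polytope. In every odd dimension at least $7$ it rules out solutions of the extremal problem which have quantized fluxes and contain metrics of positive scalar curvature. In the other direction, we prove existence near the Sasaki--Einstein data of an arbitrary toric fibre.
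\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence problem for the geometries introduced by Kim, Park and Gauntlett in \cite{Kim,KP,GK}. A \emph{GK geometry} on a compact manifold $Y^{2n+1}$, $n\geq3$, consists of a nowhere vanishing vector field, the \emph{R-symmetry field}, and a transverse K\"ahler form $\omega$ for its flow. The Ricci form $\rho$ represents a fixed positive multiple of the Euler class of the flow, and the scalar curvature $R$ satisfies
\begin{equation}\label{GK}
\Box R=\tfrac12R^2-|\mathrm{Ric}|^2,\qquad R>0,
\end{equation}
where $\Box=\mathrm{div}\,\mathrm{grad}$. For $n=3$ this yields an $AdS_3\times Y$ solution of type IIB supergravity. For $n=4$ it yields an $AdS_2\times Y$ solution of eleven dimensional supergravity, which models the horizon of a black hole.

Couzens, Gauntlett, Martelli and Sparks \cite{CGMS} showed that the R-symmetry field and the K\"ahler class of a GK geometry extremize an action among the data with the same fluxes. Gauntlett, Martelli and Sparks \cite{GMS1,GMS2} made this explicit when $Y$ is a bundle over a Riemann surface $\Sigma$ whose fibre $X$ is the link of a toric Gorenstein cone. Hosseini and Zaffaroni \cite{HZ} identified the case $n=3$ with $c$--extremization in field theory. These works compute central charges and entropies under the assumption that the metric exists. The corresponding assumption for toric Sasaki--Einstein metrics \cite{MSY} is a theorem of Futaki, Ono and Wang \cite{FOW}, which suggests that no further obstruction should appear here.

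In the toric setting the R-symmetry field is a Reeb vector $b$ of $X$. A transverse K\"ahler class is a polytope $P=\{x\,|\,\langle u_a,x\rangle+\lambda_a\geq0\}$ together with a positive affine function $\ell$ on $P$, see Section~\ref{review}. Let $\chi$ be the Euler characteristic of $\Sigma$, and let $P_t$ be the polytope obtained by adding $t$ to each $\lambda_a$. For a smooth function $f$ we put
\begin{equation}\label{defL}
\mL(f)=\frac{d^2}{dt^2}\Big|_{t=0}\int_{P_t}f\,(\ell+t\chi)\,dx .
\end{equation}
We call $(b,P,\ell)$ \emph{critical} if $\mL$ vanishes on affine functions. These are the equations of the extremal problem, see Proposition~\ref{derivative}. We call $(b,P,\ell)$ \emph{positive} if its class contains a torus invariant metric with $R>0$. This implies the conditions usually imposed, namely the positivity of the action (the central charge or entropy) and of the R-charges.

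\begin{problem}\label{pb}
Does every positive critical triple with quantized fluxes come from a torus invariant GK geometry?
\end{problem}

To our knowledge, the examples with $n\geq3$ known so far are explicit, coming from products of K\"ahler--Einstein metrics or from special ans\"atze, see e.g.\ \cite{GKW,BBC}. The known non existence results, such as those of \cite{CGMS}, rest on a failure of positivity. For $n=2$ a closely related equation governs Bismut Hermitian--Einstein threefolds. There Apostolov, Lahdili and Lee \cite{ALL} studied a Futaki invariant, and together with Rochon \cite{ALLR} they gave a gluing construction.

Our method comes from Legendre's work on constant scalar curvature toric Sasaki metrics \cite{Leg}, which extends \cite{MSY}. She lets the Reeb vector range over the \emph{Reeb family} of a labeled polytope, and recognizes the Futaki invariant in the derivatives of integrals over the polytope. For quadrilaterals, she then finds critical Reeb vectors away from the symmetric one by direct computation. We do the same for \eqref{GK}, where \eqref{defL} takes the place of the Futaki invariant. The new point is that $\mL$ has a sign on convex functions, like Donaldson's functional for extremal metrics \cite{Don}.

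\begin{theorem}\label{obstruction}
If $(b,P,\ell)$ comes from a torus invariant GK geometry, then $\mL(f)\geq0$ for every smooth convex function $f$, with equality exactly when $f$ is affine on $P$.
\end{theorem}

This inequality fails at some critical Reeb vectors far from the Sasaki--Einstein one. Hence Problem~\ref{pb} has a negative answer for every $n\geq3$.

\begin{theorem}\label{nonexistence}
{\rm (i)} There is a bundle $Y^7\to S^2$ with fibre $T^{1,1}/\bZ_5$, and infinitely many non proportional choices of quantized fluxes, with the following properties. The extremal problem has a unique solution up to scale, and this solution is positive. However, no Reeb vector of the fibre carries a torus invariant GK geometry with these fluxes.

{\rm (ii)} For every $n\geq4$ there is a bundle $Y^{2n+1}$ over a surface of genus at least $2$, with smooth toric fibre, and a positive critical triple with quantized fluxes which does not come from a torus invariant GK geometry.
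\end{theorem}

Near the Sasaki--Einstein Reeb vector $b_0$ of the fibre, the answer is positive. Write $\bfone=(1,\dots,1)$.

\begin{theorem}\label{existence}
Let $X$ be the link of a good toric Gorenstein cone, with $\dim X\geq5$. There is a neighbourhood $U$ of $(b_0,\bfone)$ such that every critical triple with $\chi<0$ and $(b,\lambda)\in U$ comes from a torus invariant GK geometry. Every rational point of $U$ occurs in this way for a suitable bundle, with quantized fluxes. In particular $X$ is the fibre of a GK geometry, even when $b_0$ is irregular.
\end{theorem}

Throughout we stay in the setting of \cite{GMS1,GMS2}: the R-symmetry field is tangent to the fibres and the metric is invariant under the torus of the fibre. The non existence statements assume no other symmetry or ansatz.

Section~\ref{review} sets up the extremal problem in terms of polytopes and constructs metrics with $R>0$. In Section~\ref{action} we differentiate the action along a Reeb family and prove Theorems~\ref{obstruction} and~\ref{existence}. Section~\ref{examples} is devoted to quadrilaterals and contains the proof of Theorem~\ref{nonexistence}.

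\section{Toric GK geometry: A quick review}\label{review}

Apart from \S\ref{psc}, this section restates \cite{CGMS,GMS1,GMS2}, up to constant factors and the sign of $\lambda$.

\subsection{Bundles with toric fibre}
Put $k=n-1\geq2$. Let $T$ be a torus of dimension $k+1$, with Lie algebra $\kt$ and lattice $\Lambda$. Consider a strictly convex cone in $\kt^*$ with primitive inward normals $v_a$. We assume that it is \emph{good}: the normals of the facets through any non zero point are part of a basis of $\Lambda$. It then defines a compact toric contact manifold $X^{2k+1}$ \cite{Ler}. We also assume that it is \emph{Gorenstein}: there is $\gamma\in\Lambda^*$ with $\langle\gamma,v_a\rangle=1$ for all $a$. The convex hull $\Pi$ of the $v_a$ is the \emph{toric diagram}.

Reeb vectors are normalized by $\langle\gamma,b\rangle=1$, so they are the interior points of $\Pi$. We identify $\kt/\bR b$ with $\kt_0=\ker\gamma$, and fix a rational Lebesgue measure $dx$ on $\kt_0^*$. The characteristic labeled polytope at $b$ is
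$$Q_b=\{y\in\kt_0^*\,|\,\langle u_a,y\rangle+1\geq0\ \text{ for all } a\},\qquad u_a=v_a-b.$$
As $b$ varies, these polytopes form the Reeb family of \cite{Leg}.

A \emph{twist} is a vector $\bfn\in\Lambda$ with $\langle\gamma,\bfn\rangle=\chi$. Take a holomorphic principal $T^{\bC}$--bundle of degree $-\bfn$ over $\Sigma$, chosen so that the associated bundle of cones has trivial canonical bundle. Let $Y$ be the associated bundle with fibre $X$. Each Reeb vector $b$ induces a transversally holomorphic flow on $Y$, and the condition on the class of $\rho$ is automatic. So a GK geometry on $(Y,b)$ is a transverse K\"ahler form satisfying \eqref{GK}. We write
$$\nu=\bfn-\chi b\in\kt_0 .$$

\subsection{Transverse K\"ahler classes}
A \emph{datum} is a triple $(b,\lambda,A)$, where $\lambda=(\lambda_a)$ and $A$ are real. It defines
$$P=\{x\,|\,L_a(x)\geq0\ \text{ for all } a\},\qquad L_a=\langle u_a,x\rangle+\lambda_a,\qquad \ell=A+\langle\nu,x\rangle .$$
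We identify data which differ by a translation of $x$. A datum is \emph{admissible} if $P$ has the same normal fan as $Q_b$ and $\ell>0$ on $P$. Admissible data parameterize the transverse K\"ahler classes.

More precisely, let $\omega$ be a $T$--invariant transverse K\"ahler form, with moment map $x\colon Y\to\kt_0^*$. The image of $x$ is $P$. The reduced space at an interior point $x$ is a copy of $\Sigma$ of area $2\pi\ell(x)$. Let $dv$ be the volume form of $Y$ defined by $b$ and $\omega^n$. After normalizing it by a constant factor independent of $\omega$, we have the Duistermaat--Heckman formula
\begin{equation}\label{DH}
\int_Yf(x)\,dv=\int_Pf\,\ell\,dx .
\end{equation}
The Ricci form has moment map $y=-\frac12\Box x$. On the divisor fixed by $v_a$ one has $\langle u_a,y\rangle=-1$. Together with the adjunction formula, this shows that $\omega+t\rho$, with moment map $x+ty$, has datum $(b,\lambda+t\bfone,A+t\chi)$. We therefore set
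$$D_0=\sum_a\frac{\del}{\del\lambda_a},\qquad D=D_0+\chi\frac{\del}{\del A},$$
so that $\mL(f)=D^2\int_Pf\ell\,dx$. Define $\sigma_1,\sigma_2$ by $(\omega+t\rho)^n=(1+t\sigma_1+t^2\sigma_2+\cdots)\,\omega^n$. Then $R=2\sigma_1$, and \eqref{GK} becomes
\begin{equation}\label{E}
E:=2\sigma_2-\Box\sigma_1=0,\qquad\sigma_1>0 .
\end{equation}

Every admissible class contains \emph{fibred} metrics, see e.g.\ \cite{ACGT}. Give $\Sigma$ a metric $g_\Sigma$ of area $2\pi$ and constant curvature $\chi$. Let $\phi$ be a symplectic potential of the labeled polytope $P$, with inverse Hessian $H^{ij}$. The fibred metric and its scalar curvature are
\begin{equation}\label{fibred}
g=\phi_{ij}\,dx^idx^j+H^{ij}\theta_i\theta_j+\ell\,g_\Sigma,\qquad R=\frac{2\chi-\del_i\del_j(\ell H^{ij})}{\ell},
\end{equation}
where $d\theta=\nu\,\omega_\Sigma$. Its Ricci form is block diagonal. Along the fibres it equals $\rho_X-i\del\bar\del\log\ell$, where $\rho_X$ is the Ricci form of the fibre. Along $\Sigma$ it has the eigenvalue $(\chi+\langle\nu,y\rangle)/\ell$.

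\subsection{The extremal problem}
The volume, the action and the fluxes of a datum are
$$\mV=\int_P\ell\,dx,\qquad\mS=D\mV,\qquad M_a=\frac{\del\mS}{\del\lambda_a},\qquad N=\frac{\del\mS}{\del A}.$$
By \eqref{DH}, $\mS=\int_Y\sigma_1\,dv$. The R-charges are positive multiples of the volumes of the facets of $P$. The fluxes are \emph{quantized} if they have rational ratios, since they can then be made integral by rescaling $(\lambda,A)$. The \emph{extremal problem} asks for the critical points of $\mS$ among the data with prescribed fluxes which satisfy the constraint
$$D\mS=\sum_aM_a+\chi N=0 .$$
Note that $D\mS=\mL(1)$.

\subsection{Metrics of positive scalar curvature}\label{psc}
The next lemma may be known, but we have no reference for it.

\begin{lemma}\label{guillemin}
On a compact simple labeled polytope, the potential $\frac12\sum L_a\log L_a$ of Guillemin \cite{Gui} has positive scalar curvature.
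\end{lemma}

\begin{proof}
Let $H$ be the inverse of the Hessian $\sum u_a\otimes u_a/(2L_a)$. In the interior put
$$w_a=L_a^{-1/2},\qquad K_{ab}=\tfrac12w_aw_bH(u_a,u_b).$$
The matrix $K$ is an orthogonal projection whose rank is the dimension of the polytope. We have $\del_iH=\sum_a(u_a)_i\,Hu_a\otimes Hu_a/(2L_a^2)$. Using this twice in Abreu's formula $R=-\del_i\del_jH^{ij}$ \cite{Abr} gives
$$R=2\sum_{a,b}(\delta_{ab}-K_{ab})\,(K_{ab}^2+K_{aa}K_{bb})\,w_aw_b .$$
The matrix $(K_{ab}^2+K_{aa}K_{bb})$ is positive semidefinite, by Schur's product theorem. Choose $q_a>0$ with $\sum q_au_a=0$. The vector $e=(q_a/w_a)$ lies in the kernel of $K$, so $I-K\geq ee^{\top}/|e|^2$. Applying Schur's theorem again,
$$R\geq\frac{2\,(\sum_aq_aK_{aa})^2}{\sum_aq_a^2L_a}.$$
Since the trace of $K$ is a positive constant, the right hand side is bounded below by a positive constant. The bound extends to the boundary by continuity.
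\end{proof}

\begin{lemma}\label{lower}
For an admissible datum, the fibred metric with $\phi=\frac12\sum L_a\log L_a+\frac12\ell\log\ell$ satisfies $R>(2\chi-4)/\ell$.
\end{lemma}

\begin{proof}
Consider the labeled polytope $\{(x,s)\,|\,x\in P,\ 0\leq s\leq\ell(x)\}$. Its Guillemin potential is $\phi(x)+\ell\,\phi_1(s/\ell)$, where $\phi_1$ is the Guillemin potential of $[0,1]$. This is the potential of the metric \eqref{fibred} over the round sphere. By Lemma~\ref{guillemin}, $4-\del_i\del_j(\ell H^{ij})>0$, and the claim follows from \eqref{fibred}.
\end{proof}

In particular, when $\Sigma=S^2$ every admissible datum is positive.

\section{The action on a Reeb family}\label{action}

\subsection{The derivative of the action}
The following is the analogue of the relation between the Einstein--Hilbert functional and the Futaki invariant in \cite{Leg}.

\begin{proposition}\label{derivative}
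Along a path of admissible data with constant fluxes,
$$(k-1)\,\dot\mS=\mL(\langle\dot b,x\rangle).$$
Hence a critical datum solves the extremal problem. The converse holds if the data with the given fluxes project submersively onto the Reeb vectors.
\end{proposition}

\begin{proof}
First vary $b$ at fixed $(\lambda,A)$. Each $L_a$ varies by $-\langle\dot b,x\rangle$, and $\ell$ varies by $-\chi\langle\dot b,x\rangle$. Let $d\sigma$ be the boundary measure defined by the labels, so that $D_0\int_PF\,dx=\int_{\del P}F\,d\sigma$. Then
\begin{equation}\label{dV}
\del_{\dot b}\mV=-\int_{\del P}\langle\dot b,x\rangle\ell\,d\sigma-\chi\int_P\langle\dot b,x\rangle\,dx=-D\int_P\langle\dot b,x\rangle\ell\,dx .
\end{equation}
Applying $D$ gives $\del_{\dot b}\mS=-\mL(\langle\dot b,x\rangle)$.

Now $\mS$ is homogeneous of degree $k$ in $(\lambda,A)$, so $k\mS=\sum\lambda_aM_a+AN$. Along a path with constant fluxes this gives $k\dot\mS=\sum\dot\lambda_aM_a+\dot AN$. By the chain rule, the right hand side equals $\dot\mS-\del_{\dot b}\mS$. This proves the formula. The remaining claims follow because the constraint is $\mL(1)=0$.
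\end{proof}

\subsection{The convexity obstruction}

\begin{proposition}\label{identity}
Let $\omega$ be any $T$--invariant transverse K\"ahler form, and put $H^{ij}=\langle dx^i,dx^j\rangle$. For every smooth function $f$ on $\kt_0^*$,
$$\mL(f)=\int_Yf(x)\,E\,dv+\int_Yf_{ij}(x)\,\big(y^iy^j+\sigma_1H^{ij}\big)\,dv .$$
\end{proposition}

\begin{proof}
For small $t$, the form $\omega+t\rho$ is transversally K\"ahler. Formula \eqref{DH} for this form reads
$$\int_{P_t}f\,(\ell+t\chi)\,dx=\int_Yf(x+ty)\,(1+t\sigma_1+t^2\sigma_2+\cdots)\,dv .$$
Differentiating twice at $t=0$,
$$\mL(f)=\int_Y\big(f_{ij}y^iy^j+2\sigma_1f_iy^i+2\sigma_2f\big)\,dv .$$
Since $\Box x=-2y$, we have $\Box f(x)=f_{ij}H^{ij}-2f_iy^i$. Integration by parts then gives
$$\int_Y2\sigma_1f_iy^i\,dv=\int_Y\big(\sigma_1f_{ij}H^{ij}-f\,\Box\sigma_1\big)\,dv .$$
Substituting this in the previous formula proves the claim.
\end{proof}

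\begin{proof}[Proof of Theorem~\ref{obstruction}]
For a GK geometry, $E=0$ and $\sigma_1>0$. The matrix $y^iy^j+\sigma_1H^{ij}$ is then positive definite over the interior of $P$, and the theorem follows from Proposition~\ref{identity}.
\end{proof}

\subsection{The Sasaki--Einstein case}
By \cite{MSY,FOW} there is a Reeb vector $b_0$ such that $Q=Q_{b_0}$ has its barycentre at $0$, and $X$ has an invariant transverse K\"ahler form with $\rho_X=\omega_X$ and $\lambda=\bfone$. We deform the product of this metric with a hyperbolic surface, following the scheme of LeBrun and Simanca \cite{LS}.

\begin{proof}[Proof of Theorem~\ref{existence}]
The equations for a critical datum are linear in $(\ell,\chi)$. For fibred metrics, $E$ and $\sigma_1$ are functions on $X$ which do not change when $(\ell,\chi)$ is multiplied by a positive constant. So we may set $\chi=-1$ and treat $\ell$ as an arbitrary positive affine function. Proposition~\ref{identity} holds whenever a multiple of $(\ell,\chi)$ comes from a bundle. By continuity it holds for all $\ell$, with $\ell$ as a weight in the measure on $X$.

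The datum is critical if and only if
\begin{equation}\label{linear}
D_0^2\int_P\ell f\,dx=2D_0\int_Pf\,dx\qquad\text{for all affine }f .
\end{equation}
At $(b_0,\bfone)$ we have $P_t=(1+t)Q$, so the left hand side is
\begin{equation}\label{pairing}
k(k-1)\,|Q|\,\ell(0)f(0)+(k+1)(k+2)\int_Q\langle d\ell,x\rangle\langle df,x\rangle\,dx .
\end{equation}
This is a positive definite pairing on affine functions, and the solution of \eqref{linear} is the constant $\ell_0=2/(k-1)$. Thus, for $(b,\lambda)$ near $(b_0,\bfone)$, the system \eqref{linear} has a unique solution $\ell_{b,\lambda}$. It is positive on $P$, and it is rational when $(b,\lambda)$ is.

Choose invariant transverse K\"ahler forms $\omega_{b,\lambda}$ on $X$, depending smoothly on $(b,\lambda)$, with $\omega_{b_0,\bfone}=\omega_X$. For instance, take Guillemin's forms and add a fixed potential. A $T$--invariant function $\psi$ on $X$ is basic for every $b$. The fibred metric defined by $\omega_{b,\lambda}+i\del\bar\del\psi$ and $\ell$ gives a smooth map
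$$(b,\lambda,\psi,\ell)\longmapsto E\in C^{0,\alpha}(X)^T,\qquad\psi\in C^{6,\alpha}(X)^T .$$
At $(b_0,\bfone,0,\ell_0)$ the eigenvalues of $\rho$ are $1$, with multiplicity $k$, and $-(k-1)/2$. Hence $\sigma_1=(k+1)/2$, $\sigma_2=0$ and $E=0$.

Vary $\psi$ at this point. The last eigenvalue does not change, so
$$\dot\sigma_1=-\tfrac14\Box(\Box+2)\dot\psi,\qquad\dot\sigma_2=\Big(k-1-\frac{k-1}2\Big)\dot\sigma_1 .$$
Therefore
$$\dot E=\tfrac14(\Box-k+1)\,\Box\,(\Box+2)\,\dot\psi .$$
On invariant functions, $\Box$ is the Laplacian of a Riemannian metric on $X$. This operator is therefore self-adjoint and Fredholm. Its first factor is invertible. By the theorem of Matsushima and Lichnerowicz, the kernel of $\Box+2$ consists of holomorphy potentials. Since $T$ is maximal, the invariant ones are the linear functions of $x$. So the kernel and the cokernel of the operator are the affine functions of $x$.

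Next vary $\ell$. For affine $f$, Proposition~\ref{identity} gives $\int fE\,dv=\mL(f)$. Since $E=0$ at the base point, $\int f\dot E\,dv$ is the pairing \eqref{pairing} of $\dot\ell$ with $f$, which is non degenerate. Hence the derivative of $E$ in $(\psi,\ell)$ is an isomorphism when $\psi$ is taken orthogonal to the affine functions.

The implicit function theorem now solves $E=0$ for all $(b,\lambda)$ in a neighbourhood $U$ of $(b_0,\bfone)$. The solution is smooth by elliptic regularity, and $\sigma_1>0$ if $U$ is small. It satisfies \eqref{linear}, so $\ell=\ell_{b,\lambda}$. This proves the first claim.

Finally let $(b,\lambda)\in U$ be rational. Choose the genus so that $\bfn=|\chi|\,(d\ell_{b,\lambda}-b)$ lies in $\Lambda$. Then $\bfn$ is a twist, the datum with $\ell=|\chi|\,\ell_{b,\lambda}$ is critical, and its fluxes are rational.
\end{proof}

\section{Examples: The case of quadrilaterals}\label{examples}

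In this section $\Pi$ is a quadrilateral with vertices $v_0,v_1,v_3,v_2$ in cyclic order, or is built from one. We write $F_a$ for the edge of $P$ with normal $u_a$.

\subsection{Collapsing an edge}
Let $k=2$ and suppose that $u_3=\alpha_1u_1+\alpha_2u_2$ with $\alpha_i>0$. Convexity of $\Pi$ gives $\alpha_1+\alpha_2>1$. We consider a limit of admissible data in which $F_3$ shrinks to a point, which we take as origin. So $P$ is a triangle and $\lambda_1=\lambda_2=\lambda_3=0$. For $t\geq0$ put
$$I_f(t)=\int_{P_t}f\,(\ell+t\chi)\,dx .$$

\begin{lemma}\label{corner}
For smooth $f$, the derivatives of $I_f$ at $t=0$ are the limits of those of nearby admissible data. Suppose that $\ell(0)>0$ and
\begin{equation}\label{unstable}
(\alpha_1+\alpha_2-1)^2>4\alpha_1\alpha_2 .
\end{equation}
Then, for any constants $C_0,C_1$, there is a smooth convex function $f$ such that
$$I_f''(0)+C_1I_f'(0)+C_0I_f(0)<0 .$$
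\end{lemma}

\begin{proof}
Use the coordinates $\mu_i=\langle u_i,x\rangle$, $i=1,2$, and the measure $d\mu_1d\mu_2$, which is a positive multiple of $dx$. The polygon $P_t$ is the triangle cut out by the inequalities of index $0,1,2$, with the corner
$$\{\mu_1\geq-t,\ \ \mu_2\geq-t,\ \ \alpha_1\mu_1+\alpha_2\mu_2\leq-t-\lambda_3\}$$
removed. The integrals over both triangles extend smoothly in all the parameters, which proves the first claim.

For $\lambda_3=0$ the corner has area $(\alpha_1+\alpha_2-1)^2t^2/(2\alpha_1\alpha_2)$. Let $f_z=\max(z-\mu_1-\mu_2,0)$, with $z>0$ small. For $t$ small compared with $z$, the function $I_{f_z}(t)$ is a polynomial in $(z,t)$. Up to terms of total degree $4$, it equals
$$\ell(0)\left(\frac{(z+2t)^3}6-\frac{(\alpha_1+\alpha_2-1)^2}{2\alpha_1\alpha_2}\,zt^2\right)+ct^3$$
for some constant $c$. Hence $I_{f_z}(0)=O(z^3)$, $I_{f_z}'(0)=O(z^2)$ and
$$I_{f_z}''(0)=\ell(0)\left(4-\frac{(\alpha_1+\alpha_2-1)^2}{\alpha_1\alpha_2}\right)z+O(z^2).$$
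By \eqref{unstable}, the required inequality holds for $f_z$ when $z$ is in some interval $(0,z_0)$. Now take $f=\int\varphi(z)f_z\,dz$, where $\varphi\geq0$ is a non zero smooth function with compact support in $(0,z_0)$.
\end{proof}

\subsection{The extremal problem for polygons}
Let $k=2$, and let $l_a=\del|P|/\del\lambda_a$ be the length of $F_a$ measured by $d\sigma$. Then $N=\sum l_a$ and $\sum l_a(v_a-b)=0$. Conversely, any vector $l$ with positive entries determines $b=\sum l_av_a/N$ and a polygon $P$ up to translation. So $(b,\lambda)\mapsto l$ is a submersion whose fibres are the translations. The area $|P|$ is a function $\ka(l)$, homogeneous of degree $2$.

Fix a vector $m$ with $\sum m_av_a=\bfn$, so that $\sum m_a=\chi$. Put
$$c_m=-\del_m(N\ka),\qquad\mB=\Big\{\beta\ \Big|\ \sum\beta_av_a=0\Big\}.$$
The next lemma is the equivalence with $c$--extremization due to Hosseini and Zaffaroni \cite{HZ}. We give a short proof in our notation.

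\begin{lemma}\label{cfunction}
Let $l$ have positive entries with sum $1$. There is a value of $A$ for which $M=-m$ if and only if $\del_\beta c_m(l)=0$ for all $\beta\in\mB$. In that case $A$ is the unique solution of the constraint, and $\mS=c_m(l)$.
\end{lemma}

\begin{proof}
As in \eqref{dV}, the derivative of $|P|$ when $b$ moves in the direction $\nu$ is $-D_0\int_P\langle\nu,x\rangle\,dx$. Let $\delta$ be the variation $(\dot b,\dot\lambda)=(\nu,-A\bfone)$. Then
$$\mS=\chi|P|-\delta|P|,\qquad M_a=\chi l_a-\delta l_a .$$
So $M=-m$ if and only if $\delta l=\chi l+m$. In that case homogeneity gives $\mS=-\chi\ka-\del_m\ka=c_m$. Moreover $D\mS=\sum M_a+\chi N=0$, and this equation determines $A$, whose coefficient in it is $D_0^2|P|=2|Q_b|>0$.

Differentiating $\sum l_a(v_a-b)=0$ shows that any lift $(\dot b,\dot\lambda)$ of the vector $\chi l+m$ has $\dot b=\nu$. A lift can be changed by a translation. So a suitable $A$ exists if and only if $\dot\lambda_a=-A+\langle u_a,x_0\rangle$ for some $A$ and $x_0$. This holds if and only if $\beta\cdot\dot\lambda=0$ for all $\beta\in\mB$.

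Moving $l$ along $\beta\in\mB$ fixes $b$ and $N$. For fixed $b$, the area is a quadratic form in $\lambda$ with gradient $l$, so $d|P|=l\cdot d\lambda=\lambda\cdot dl$. Hence $\del_\beta\ka=\beta\cdot\lambda$, which is a function of $l$ homogeneous of degree $1$. Therefore
$$\del_\beta c_m=-\del_m(N\,\beta\cdot\lambda)=-\del_{\chi l+m}(\beta\cdot\lambda)=-\beta\cdot\dot\lambda ,$$
which concludes the proof.
\end{proof}

\subsection{Dimension seven}

\begin{proof}[Proof of Theorem~\ref{nonexistence} {\rm (i)}]
Let $\gamma$ be the first coordinate on $\kt=\bR^3$, and take
$$v_0=(1,0,0),\quad v_1=(1,1,0),\quad v_2=(1,0,1),\quad v_3=(1,1,1),$$
$$\Lambda=\bZ^3+\bZ\,(0,\tfrac15,\tfrac15).$$
The edges of the square $\Pi$ are primitive in $\Lambda$, so the cone is good. Its link is $T^{1,1}/\bZ_5$. Let $\Sigma=S^2$. For $\tau$ small, define $m_a=1-r_a$ by
$$(r_0,r_1,r_2,r_3)=\big(\tfrac85+\tau,\ -\tfrac{12}5-\tau,\ \tfrac85-\tau,\ \tfrac65+\tau\big).$$
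Then $\bfn=\sum m_av_a=(2,\frac{16}5,-\frac45)$ is a twist, independent of $\tau$. We prescribe the fluxes $N=1$ and $M=-m$, up to scale. They are quantized when $\tau$ is rational.

We first solve the extremal problem. Normalize $dx$ by $\bZ^2$. We have $\det(u_0,u_1)=(l_2+l_3)/N$ and $\det(u_3,u_2)=(l_0+l_1)/N$. Cutting $P$ into two triangles gives
$$2N\ka=l_0l_1(l_2+l_3)+l_2l_3(l_0+l_1).$$
Since $\sum m_a=2$, on the hyperplane $\sum l_a=1$ we get
$$c_m=-\frac12\sum_{a<b}(r_a+r_b)\,l_al_b=-\frac12\sum_ar_al_a(1-l_a).$$
The space $\mB$ is spanned by $\beta=(1,-1,-1,1)$, and $\del_\beta^2c_m=\sum r_a=2$. So $\{\del_\beta c_m=0\}$ is an affine plane transverse to $\beta$ in this hyperplane, and $b$ is a coordinate system on it. By Lemma~\ref{cfunction} and Proposition~\ref{derivative}, the solutions of the extremal problem and the critical data with these fluxes are the same. They correspond to the critical points of $c_m$ on the hyperplane. There is exactly one such point, given by
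$$1-2l_a=\frac{2/r_a}{\sum_b1/r_b}.$$
At $\tau=0$ it is $l=(\frac18,\frac34,\frac18,0)$. The entry $l_3$ is positive if and only if $r_3\,(1/r_0+1/r_1+1/r_2)>1$. The left hand side equals $1$ at $\tau=0$, where its derivative is $\frac56+\frac5{24}>0$. So all the $l_a$ are positive for small $\tau>0$.

We now compute the limit of this datum as $\tau\to0$. There $b=(1,\frac34,\frac18)$, and
$$u_0=-6u_1-u_2,\qquad u_3=7u_1+2u_2,\qquad\nu=\tfrac25(14u_1-u_2).$$
After rescaling and translating, $P$ is the triangle $\mu_1,\mu_2\geq0$, $6\mu_1+\mu_2\leq6$. We claim that
$$\ell=\tfrac25\,(7+14\mu_1-\mu_2).$$
The slope is $\nu$, so it suffices to check the constraint. In the coordinates $\xi_i=\mu_i+t$, the polygon $P_t$ is
$$\xi_1,\xi_2\geq0,\qquad6\xi_1+\xi_2\leq6+8t,\qquad7\xi_1+2\xi_2\geq8t,$$
and $\ell+2t=\frac25(7-8t+14\xi_1-\xi_2)$. With the measure $d\mu_1d\mu_2$,
$$\tfrac52I_1(t)=\frac{(6+8t)^2}{12}\Big(\frac{29}3-\frac{40}9t\Big)-16t^2+O(t^3)=29+64t+O(t^3).$$
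So $I_1''(0)=0$, which proves the claim.

The values of $\ell$ at the vertices are $\frac{14}5$, $\frac{42}5$ and $\frac25$. Hence the critical datum is admissible for small $\tau>0$, and it is positive by Lemma~\ref{lower}.

Condition \eqref{unstable} holds for $(\alpha_1,\alpha_2)=(7,2)$, since $64>56$. In fact $I_{f_z}''(0)=\frac45(5z^2-2z)$ for $0<z<1$. By Lemma~\ref{corner}, there is a smooth convex function $f$ with $\mL(f)<0$ for all small $\tau>0$.

Suppose that some Reeb vector carries an invariant GK geometry with these fluxes. By Theorem~\ref{obstruction} its datum is critical, so up to scale it is the datum just found. Then $\mL(f)<0$ contradicts Theorem~\ref{obstruction}.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{nonexistence} {\rm (ii)}]
Let $k\geq3$, $\Lambda=\bZ\times\bZ^k$ and $b=(1,0)$. Let $\Pi-b$ be the convex hull of $\pm e_3,\dots,\pm e_k$ and of the points
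$$u_0=(-3,-1),\qquad u_1=(1,0),\qquad u_3=(6,2),\qquad u_2=(0,1)$$
of the first coordinate plane. These four points form a convex quadrilateral containing $0$ in its interior. Its edge vectors $(4,1)$, $(5,2)$, $(-6,-1)$, $(-3,-2)$ are primitive. Each facet of $\Pi$ is spanned by one of these edges and one point of each pair $\pm e_j$. So the cone is good.

For small $\varepsilon,\tau>0$ take
$$P=P'\times[-\varepsilon,\varepsilon]\times[-\varepsilon^{-1},\varepsilon^{-1}]^{k-3},$$
$$P'=\{x_1,x_2\geq0,\ \ 3x_1+x_2\leq3,\ \ 6x_1+2x_2\geq\tau\}.$$
This polytope has the normal fan of $Q_b$. As in the proof of Theorem~\ref{existence}, we first set $\chi=-1$. We look for an affine function $\ell_1$ of $(x_1,x_2)$ for which the datum is critical. The equations $\mL(x_j)=0$, $j\geq3$, hold by symmetry. If $f$ depends only on $(x_1,x_2)$, then $\mL(f)$ is a positive multiple of
\begin{equation}\label{product}
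\frac\varepsilon2\,(wI_f)''(0),\qquad w(t)=(1+t/\varepsilon)(1+\varepsilon t)^{k-3},
\end{equation}
where $I_f$ is computed on $P'$.

The expression \eqref{product} extends continuously to $\varepsilon=0$, where it equals $I_f'(0)$. At $\varepsilon=\tau=0$ the equations are thus
$$\int_{\del P'}\ell_1f\,d\sigma=\int_{P'}f\,dx\qquad\text{for all affine }f .$$
This linear system is positive definite. The edges $F_0,F_1,F_2$ have lengths $1,3,1$, and the solution is $\ell_1=\frac3{14}(1+2x_1)$. So for small $\varepsilon>0$ and $\tau\geq0$ there is a unique solution $\ell_1$. It depends continuously on $(\varepsilon,\tau)$, it is rational when they are, and $\ell_1\geq\frac15$ on $P'$.

Fix a small rational $\varepsilon<\frac1{10}$. Condition \eqref{unstable} holds for $(\alpha_1,\alpha_2)=(6,2)$, since $49>48$. Apply Lemma~\ref{corner} at $\tau=0$, with $C_1=2w'(0)$ and $C_0=w''(0)$. It gives a smooth convex function $f$ with $\mL(f)<0$ for all small $\tau>0$. Fix such a rational $\tau$.

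Choose $\Sigma$ of genus at least $2$ so that $\bfn=|\chi|\,(d\ell_1-b)\in\Lambda$, and put $\ell=|\chi|\,\ell_1$. The resulting datum is admissible and critical, and its fluxes are rational. By Theorem~\ref{obstruction}, it does not come from an invariant GK geometry.

It remains to check positivity. Take the fibred metric whose potential is the sum of the potential of Lemma~\ref{lower} on $P'$ and of the Guillemin potentials of the intervals. Scalar curvatures add, and the first interval contributes $2/\varepsilon$. Since $|\chi|\geq2$,
$$R>\frac2\varepsilon-\frac{2|\chi|+4}{|\chi|\,\ell_1}\geq\frac2\varepsilon-20>0 .\qedhere$$
\end{proof}

\begin{rem}
We do not know whether the inequality of Theorem~\ref{obstruction} can fail at a positive critical datum with $n=3$ and $\chi\leq0$. We also do not know whether a uniform version of it is sufficient for existence.
\end{rem}

\begin{thebibliography}{99}

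\bibitem{Abr} {\scshape M. Abreu}, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. {\bf 9} (1998), 641--651.

\bibitem{ACGT} {\scshape V. Apostolov, D. M. J. Calderbank, P. Gauduchon, C. T{\o}nnesen-Friedman}, \emph{Extremal K\"ahler metrics on projective bundles over a curve}, Adv. Math. {\bf 227} (2011), 2385--2424.

\bibitem{ALL} {\scshape V. Apostolov, A. Lahdili, K.-H. Lee}, \emph{Pluriclosed $3$-folds with vanishing Bismut Ricci form: General theory in the quasi-regular case}, arXiv:2601.04937.

\bibitem{ALLR} {\scshape V. Apostolov, A. Lahdili, K.-H. Lee, F. Rochon}, \emph{A gluing construction of $Z$-extremal K\"ahler metrics and new examples of Bismut Hermitian-Einstein $3$-folds}, arXiv:2609.25250.

\bibitem{BBC} {\scshape F. Benini, N. Bobev, P. M. Crichigno}, \emph{Two-dimensional SCFTs from D3-branes}, JHEP {\bf 07} (2016), 020.

\bibitem{CGMS} {\scshape C. Couzens, J. P. Gauntlett, D. Martelli, J. Sparks}, \emph{A geometric dual of $c$-extremization}, JHEP {\bf 01} (2019), 212.

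\bibitem{Don} {\scshape S. K. Donaldson}, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. {\bf 62} (2002), 289--349.

\bibitem{FOW} {\scshape A. Futaki, H. Ono, G. Wang}, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki--Einstein manifolds}, J. Differential Geom. {\bf 83} (2009), 585--635.

\bibitem{GK} {\scshape J. P. Gauntlett, N. Kim}, \emph{Geometries with Killing spinors and supersymmetric AdS solutions}, Comm. Math. Phys. {\bf 284} (2008), 897--918.

\bibitem{GKW} {\scshape J. P. Gauntlett, N. Kim, D. Waldram}, \emph{Supersymmetric $AdS_3$, $AdS_2$ and bubble solutions}, JHEP {\bf 04} (2007), 005.

\bibitem{GMS1} {\scshape J. P. Gauntlett, D. Martelli, J. Sparks}, \emph{Toric geometry and the dual of $c$-extremization}, JHEP {\bf 01} (2019), 204.

\bibitem{GMS2} {\scshape J. P. Gauntlett, D. Martelli, J. Sparks}, \emph{Toric geometry and the dual of $\mathcal I$-extremization}, JHEP {\bf 06} (2019), 140.

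\bibitem{Gui} {\scshape V. Guillemin}, \emph{K\"ahler structures on toric varieties}, J. Differential Geom. {\bf 40} (1994), 285--309.

\bibitem{HZ} {\scshape S. M. Hosseini, A. Zaffaroni}, \emph{Proving the equivalence of $c$-extremization and its gravitational dual for all toric quivers}, JHEP {\bf 03} (2019), 108.

\bibitem{Kim} {\scshape N. Kim}, \emph{$AdS_3$ solutions of IIB supergravity from D3-branes}, JHEP {\bf 01} (2006), 094.

\bibitem{KP} {\scshape N. Kim, J.-D. Park}, \emph{Comments on $AdS_2$ solutions of $D=11$ supergravity}, JHEP {\bf 09} (2006), 041.

\bibitem{LS} {\scshape C. LeBrun, S. R. Simanca}, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. {\bf 4} (1994), 298--336.

\bibitem{Leg} {\scshape E. Legendre}, \emph{Existence and non-uniqueness of constant scalar curvature toric Sasaki metrics}, Compos. Math. {\bf 147} (2011), 1613--1634.

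\bibitem{Ler} {\scshape E. Lerman}, \emph{Contact toric manifolds}, J. Symplectic Geom. {\bf 1} (2003), 785--828.

\bibitem{MSY} {\scshape D. Martelli, J. Sparks, S.-T. Yau}, \emph{The geometric dual of $a$-maximisation for toric Sasaki--Einstein manifolds}, Comm. Math. Phys. {\bf 268} (2006), 39--65.

\end{thebibliography}

\end{document}
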